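\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title[The Bailey transform and lemma by interpolation]
{The $A_\ell$ and $C_\ell$ Bailey transform and lemma\\ by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $A_\ell$ and $C_\ell$ Bailey
Transform and Bailey Lemma of Milne and Lilly. By Lagrange interpolation, the
columns of the Bailey matrix are eigenvectors of a first-order difference
operator $T(u)$. Specializing $u$ gives the Transform, and iterating $T(u)$
gives the Lemma. The two root systems are treated together, and no summation
theorem for basic hypergeometric series is used.
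\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to derive the two theorems of Milne and Lilly
\cite{ML92}, the Bailey Transform and the Bailey Lemma for the root systems
$A_\ell$ and $C_\ell$, from a single difference operator. The only outside fact
we need is that a nonzero polynomial has no more roots than its degree.

The one-variable theory goes back to Bailey \cite{Ba}. Andrews \cite{An} showed
that the Lemma can be iterated to produce whole families of identities of
Rogers--Ramanujan type, and Agarwal, Andrews, and Bressoud \cite{AAB} put it in
the matrix form used below. The theorems announced in \cite{ML92} carry this
theory to multiple series. Among their applications are the character formulas
for affine Lie algebras of Bartlett and Warnaar \cite{BW}.

The original proofs \cite{LM,Mi97,ML95} start from a terminating multiple
${}_6\phi_5$ sum for each root system, the one for $C_\ell$ being extracted from
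Gustafson's ${}_6\psi_6$ sum \cite{Gu}. Parts of this route have since been
shortened. Rosengren \cite{Ro} gave elementary proofs of multiple Jackson sums,
which have the ${}_6\phi_5$ sums as limits. Bhatnagar and Schlosser \cite{BS}
deduced elliptic Bailey lemmas from such sums. Schlosser \cite{Sc} found a
matrix inversion containing both Transforms, and Rosengren and Schlosser
\cite{RS} gave a short inductive proof of it. Even with these improvements, one
reaches the Lemma by first evaluating a multiple series for each root system, and
then shifting and rearranging that series to fit the Bailey matrix.

We work with the matrices directly. Lowering a row index of the Bailey matrix $M$
multiplies the entry by a value of a polynomial attached to the column.
Interpolating this polynomial shows that $M$ diagonalizes a matrix $T(u)$ with
at most $\ell+1$ nonzero entries in each row. At suitable values of $u$ this
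becomes a two-term recurrence for $M^{-1}$, which proves the Transform.
Multiplication by $T(u)$ also shifts one parameter of the Lemma by a factor $q$,
and so reduces the Lemma to a trivial case. Every explicit sum in the proof has
at most $\ell+1$ terms.

Several ingredients are borrowed. Inverting a matrix through an eigenvalue
equation is Krattenthaler's operator method \cite{Kr}, applied to multiple series
in \cite{Sc}. Our interpolation formulas are forms of the classical partial
fraction expansions used by Milne \cite{Mi85} and Rosengren \cite{Ro}. The
computation that proves (3.10) is closely related to Rosengren's induction step,
in which one expansion likewise serves two root systems. Extending an identity
from a geometric progression of parameter values is a standard device; compare
Ismail \cite{Is}. In one variable, two-term transformations of Bailey pairs are
iterated in \cite{DJK}, and an integral Bailey operator is factored into
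first-order operators in \cite{CDS}. What is offered here is the observation that
one operator $T(u)$ yields both theorems, so that the multiple summations can be
left out altogether.

\section{Results}

Fix $\ell\ge1$. The letters $N$, $y$, $j$ denote vectors of $\ell$ nonnegative
integers, and $e_r$ is the $r$th unit vector. We write $|N|=N_1+\dots+N_\ell$,
and $y\le N$ means that $y_r\le N_r$ for all $r$. The indices $r$, $s$, $k$ run
from $1$ to $\ell$.

We treat $q,a,\alpha,\beta,x_1,\dots,x_\ell$ as independent indeterminates. All
our identities involve finite sums of rational functions, so they persist for
complex values of the parameters at which their terms are defined. Put
\[
(v)_n=(1-v)(1-vq)\cdots(1-vq^{n-1})\quad(n\ge0),\qquad (v)_{-1}=(1-v/q)^{-1}.
\]
The following abbreviations are in force throughout:
\begin{equation}
z_r=x_rq^{N_r},\qquad w_r=x_rq^{y_r},\qquad n_r=N_r-y_r,\qquad d=|N|-|y|.
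\tag{2.1a}
\end{equation}
Every matrix below is lower triangular, in the sense that its $(N,y)$ entry is
zero unless $y\le N$. Formulas for entries are stated for $y\le N$. Let
\begin{equation}
E(N,y)=\prod_{r,s}(qw_r/w_s)_{n_r}^{-1},\qquad
E^*(N,y)=(-1)^dq^{\binom d2}E(N,y).
\tag{2.1b}
\end{equation}

\begin{definition}[the matrices of type $A_\ell$]
\begin{align}
M(N,y)&=E(N,y)\prod_k(aqx_k)_{N_k+|y|}^{-1},\tag{2.2a}\\
M^*(N,y)&=E^*(N,y)\prod_k(1-az_kq^{|N|})\,(aqx_k)_{y_k+|N|-1}.\tag{2.2b}
\end{align}
\end{definition}

\begin{definition}[the matrices of type $C_\ell$]
\begin{align}
M(N,y)&=E(N,y)\prod_{r,s}(qw_rw_s)_{n_r}^{-1},\tag{2.3a}\\
M^*(N,y)&=E^*(N,y)\prod_{r,s}(w_rz_s)_{n_r}^{-1}
\prod_{r<s}\frac{1-w_rw_s}{1-z_rz_s}.\tag{2.3b}
\end{align}
\end{definition}

From now on $G$ is either $A_\ell$ or $C_\ell$, and $M$, $M^*$ are the matrices
of type $G$.

\begin{theorem}[Bailey Transform]
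The matrices $M$ and $M^*$ are inverse to each other. In particular,
\begin{equation}
\sum_{j\le y\le N}M(N,y)\,M^*(y,j)=\delta_{N,j}.\tag{2.4}
\end{equation}
\end{theorem}

\begin{definition}[$G$-Bailey pair]
Two sequences $A=(A_N)$ and $B=(B_N)$ are a \emph{$G$-Bailey pair} when, for
every $N$,
\begin{equation}
B_N=\sum_{y\le N}M(N,y)\,A_y.\tag{2.5}
\end{equation}
\end{definition}

\begin{corollary}[inversion of Bailey pairs]
The system \textup{(2.5)} is equivalent to the system
\begin{equation}
A_N=\sum_{y\le N}M^*(N,y)\,B_y.\tag{2.6}
\end{equation}
\end{corollary}

To state the Lemma for both types at once, let $\phi_N(v)=\prod_k(vx_k)_{N_k}$ and
\[
\begin{array}{lll}
\psi_N(v)=(aqv)_{|N|},&\quad\omega_N=1&\quad\text{for }A_\ell,\\[4pt]
\psi_N(v)=\prod_k(qvx_k)_{N_k},&\quad
\omega_N=\prod_{r<s}(qx_rx_s)_{N_r+N_s}&\quad\text{for }C_\ell.
\end{array}
\]
Define
\begin{equation}
K_\alpha(N,y)=
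\frac{\phi_y(\alpha)\,\psi_y(1/\beta)\,\omega_y}
     {\phi_N(\beta)\,\psi_N(1/\alpha)\,\omega_N}\,
(\beta/\alpha)_d\,(\beta/\alpha)^{|y|}\,E(N,y),
\tag{2.7}
\end{equation}
where the dependence on $\beta$ is suppressed, and put
\begin{equation}
A'_N=K_\alpha(N,N)\,A_N,\qquad B'_N=\sum_{y\le N}K_\alpha(N,y)\,B_y.\tag{2.8}
\end{equation}

\begin{theorem}[Bailey Lemma]
Whenever $A$, $B$ is a $G$-Bailey pair, so is $A'$, $B'$.
\end{theorem}

\begin{remark}
These are the theorems of \cite{ML92} in full generality. For $A_\ell$, one
recovers (2.2) and (2.7) of that paper by replacing our $(a,\alpha,\beta)$ with
$(a/x_\ell,\ \sigma/x_\ell,\ aq/(\rho x_\ell))$. For $C_\ell$ the parameters are
the same, and $\omega_y/\omega_N$ stands for
\[
\prod_{r<s}(qx_rx_sq^{y_r+y_s})_{N_s-y_s}^{-1}\,
(qx_rx_sq^{N_s+y_r})_{N_r-y_r}^{-1}.
\]
In \cite[(2.8b)]{ML92} the exponent $N_s+y_r$ is printed as $N_s-y_s$. This must
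be a misprint. Since $M$ is invertible, only one kernel can make the Lemma true
with the given $A'$, and the two versions differ at $\ell=2$, $N=(1,1)$,
$y=(0,1)$. Bartlett and Warnaar \cite[\S4]{BW} have already pointed out a
typographical error in this formula.
\end{remark}

\section{Proofs}

Attach to each $N$ the following polynomials in a new variable $u$:
\[
V_N(u)=\prod_s(1-u/z_s),\qquad
L_{N,r}(u)=\frac{u}{z_r}\prod_{s\ne r}\frac{1-u/z_s}{1-z_r/z_s},
\]
\[
\begin{array}{lll}
R_N(u)=1-aq^{|N|}u,&\quad t_{N,r}(u)=L_{N,r}(u)&\quad\text{for }A_\ell,\\[6pt]
\displaystyle R_N(u)=\prod_s(1-uz_s),&\quad
\displaystyle t_{N,r}(u)=L_{N,r}(u)\prod_{s\ne r}\frac{1-uz_s}{1-z_rz_s}
&\quad\text{for }C_\ell,
\end{array}
\]
and $P_N(u)=V_N(u)R_N(u)$. When the subscript is $y$, the $z_s$ become $w_s$.
Note that $V_N(z_s)=0$ and $L_{N,r}(z_s)=t_{N,r}(z_s)=\delta_{r,s}$.

\begin{lemma}[interpolation]
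For all $N$, $y$ and any scalar $c$,
\begin{align}
(1-cu)V_y(u)&=(1-cq^du)V_N(u)+\sum_rL_{N,r}(u)\,(1-cz_r)V_y(z_r),\tag{3.1}\\
P_y(u)&=P_N(u)+\sum_rt_{N,r}(u)\,P_y(z_r).\tag{3.2}
\end{align}
\end{lemma}

\begin{proof}
The two sides of (3.1) have degree at most $\ell+1$ in $u$. Their coefficients of
$u^{\ell+1}$ agree, because $z_1\cdots z_\ell=q^dw_1\cdots w_\ell$. Their values
agree at the $\ell+1$ points $0,z_1,\dots,z_\ell$. Hence they are equal.

For $A_\ell$, (3.2) is (3.1) with $c=aq^{|y|}$. For $C_\ell$, divide (3.2) by
$u^\ell$ and use $(1-u/z)(1-uz)/u=(u+u^{-1})-(z+z^{-1})$. Both sides become monic
polynomials of degree $\ell$ in $u+u^{-1}$, and they agree at the $\ell$ distinct
points $z_r+z_r^{-1}$.
\end{proof}

Let $\Lambda(u)$ be the diagonal matrix with entries $P_N(u)$. Let $T(u)$ be the
lower triangular matrix that acts on sequences by
\[
(T(u)f)(N)=P_N(u)f(N)+\sum_rt_{N,r}(u)\,f(N-e_r),
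\]
where $f(N-e_r)=0$ if $N_r=0$.

\begin{lemma}[diagonalization]
We have
\begin{equation}
T(u)\,M=M\,\Lambda(u).\tag{3.3}
\end{equation}
\end{lemma}

\begin{proof}
Let $y\le N$. Lowering $N_r$ by one removes the last factor $1-z_r/w_s$ from each
$(qw_r/w_s)_{n_r}$. In (2.2a) it also removes $1-aq^{|y|}z_r$ from the
denominator, and in (2.3a) it removes $\prod_s(1-z_rw_s)$. Thus
\begin{equation}
E(N-e_r,y)=V_y(z_r)E(N,y),\qquad M(N-e_r,y)=P_y(z_r)M(N,y).\tag{3.4}
\end{equation}
These equations hold also when $N_r=y_r$, since then $V_y(z_r)=0$ and both sides
vanish. Multiplying (3.2) by $M(N,y)$ now gives the $(N,y)$ entry of (3.3).
\end{proof}

\begin{proof}[Proof of \textup{(2.4)}]
The diagonal entries of $M$ are nonzero, so $M$ has a lower triangular two-sided
inverse $W$. By (3.3), $WT(u)=\Lambda(u)W$, that is,
\[
W(N,y)P_y(u)+\sum_sW(N,y+e_s)\,t_{y+e_s,s}(u)=P_N(u)W(N,y).
\]
Put $u=w_r$. The polynomials $P_y$ and $t_{y+e_s,s}$ with $s\ne r$ all contain the
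factor $1-u/w_r$, so only one term on the left survives:
\begin{equation}
t_{y+e_r,r}(w_r)\,W(N,y+e_r)=P_N(w_r)\,W(N,y).\tag{3.5}
\end{equation}
If $y+e_r\le N$, then $P_N(w_r)\ne0$. Hence (3.5) determines row $N$ of $W$ from
its diagonal entry. Since $M^*(N,N)=1/M(N,N)=W(N,N)$, it remains to check that
$M^*$ satisfies (3.5) for $y+e_r\le N$.

Raising $y_r$ by one replaces $w_r$ by $qw_r$ and $n_r$ by $n_r-1$. For $s\ne r$,
the factors of $E(N,y)$ indexed by $(r,s)$, $(s,r)$, and $(r,r)$ are multiplied,
respectively, by
\[
1-qw_r/w_s,\qquad
\frac{1-z_s/w_r}{1-w_s/w_r}=q^{n_s}\frac{1-w_r/z_s}{1-w_r/w_s},\qquad
1-q^{n_r}=-q^{n_r}(1-w_r/z_r).
\]
The factor $(-1)^dq^{\binom d2}$ is multiplied by $-q^{1-d}$. Therefore
\[
\frac{E^*(N,y+e_r)}{E^*(N,y)}
=q\,V_N(w_r)\prod_{s\ne r}\frac{1-qw_r/w_s}{1-w_r/w_s}
=\frac{V_N(w_r)}{L_{y+e_r,r}(w_r)}.
\]
The rest of (2.2b) is multiplied by $1-aq^{|N|}w_r=R_N(w_r)$, and the rest of
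(2.3b) by
\[
R_N(w_r)\prod_{s\ne r}\frac{1-qw_rw_s}{1-w_rw_s}.
\]
In both types, then, $M^*(N,y+e_r)/M^*(N,y)=P_N(w_r)/t_{y+e_r,r}(w_r)$. This is
(3.5), and so $M^*=W$.
\end{proof}

\begin{proof}[Proof of \textup{(2.6)}]
Equations (2.5) and (2.6) say that $B=MA$ and $A=M^*B$, and $M^*=M^{-1}$.
\end{proof}

\begin{proof}[Proof of the Bailey Lemma]
Let $D_\alpha$ be the diagonal part of $K_\alpha$. If $B=MA$, then
$B'=K_\alpha MA$ and $MA'=MD_\alpha A$. It is therefore enough to show that
\[
F_\alpha:=K_\alpha M-MD_\alpha
\]
is zero. Put $u=1/\alpha$ and $c=\beta/q$, and let $y\le N$. We record how (2.7)
changes when $\alpha$ is shifted and when $N$ is lowered.

First replace $\alpha$ by $q\alpha$. The definitions give
\[
\frac{\phi_y(q\alpha)}{q^{|y|}\phi_y(\alpha)}=\frac{V_y(u)}{V_0(u)},\qquad
\frac{\psi_N(u)}{\psi_N(u/q)}=\frac{R_N(u)}{R_0(u)},\qquad
\frac{(cu)_d}{(cqu)_d}=\frac{1-cu}{1-cq^du}.
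\]
Hence, with $H=R_N(u)K_\alpha(N,y)/(1-cq^du)$,
\begin{equation}
P_0(u)\,K_{q\alpha}(N,y)=H\cdot(1-cu)V_y(u).\tag{3.6}
\end{equation}
The case $y=N$ reads
\begin{equation}
P_0(u)\,D_{q\alpha}=\Lambda(u)\,D_\alpha.\tag{3.7}
\end{equation}

Next lower $N_r$ by one, where $N_r>y_r$. In (2.7), $E(N,y)$ is multiplied by
$V_y(z_r)$, the factor $1/\phi_N(\beta)$ by $1-cz_r$, and $(\beta/\alpha)_d$ by
$1/(1-cq^du)$. The factor $1/(\psi_N(u)\omega_N)$ is multiplied by
\[
1-aq^{|N|}u\quad\text{for }A_\ell,\qquad\qquad
(1-uz_r)\prod_{s\ne r}(1-z_rz_s)\quad\text{for }C_\ell,
\]
which in both types equals $R_N(u)L_{N,r}(u)/t_{N,r}(u)$. Thus
\begin{equation}
t_{N,r}(u)\,K_\alpha(N-e_r,y)=H\cdot L_{N,r}(u)\,(1-cz_r)V_y(z_r).\tag{3.8}
\end{equation}
When $N_r=y_r$, both sides of (3.8) vanish. Finally, by the definition of $H$,
\begin{equation}
P_N(u)\,K_\alpha(N,y)=H\cdot(1-cq^du)V_N(u).\tag{3.9}
\end{equation}

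The right sides of (3.6), (3.9), and (3.8) are $H$ times the terms of (3.1).
Consequently
\begin{equation}
P_0(u)\,K_{q\alpha}=T(u)\,K_\alpha.\tag{3.10}
\end{equation}
Combining (3.10), (3.7), and (3.3), we obtain
\begin{equation}
P_0(u)\,F_{q\alpha}=T(u)K_\alpha M-M\Lambda(u)D_\alpha=T(u)\,F_\alpha.\tag{3.11}
\end{equation}

The entries of $F_\alpha$ are rational functions of $\alpha$. The only
denominators that involve $\alpha$ are powers of $\alpha$ and the products
$\psi_N(1/\alpha)$. Since $\beta$ is an indeterminate, neither these nor
$P_0(1/\alpha)$ vanish at $\alpha=\beta q^m$ for any integer $m\ge0$. At
$\alpha=\beta$, both $K_\alpha$ and $D_\alpha$ are the identity matrix, because
$(1)_d=0$ for $d>0$. So $F_\beta=0$, and (3.11) gives $F_{\beta q^m}=0$ for all
$m\ge0$ by induction. A rational function with infinitely many zeros is
identically zero. Hence $F_\alpha=0$.
\end{proof}

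Setting $\alpha=\beta$ in (3.10) shows that $T(1/\beta)/P_0(1/\beta)=K_{q\beta}$.
Thus (3.3) is itself the case $\alpha=q\beta$ of the Bailey Lemma, and the case
$\alpha=q^m\beta$ is a Bailey chain of $m$ such steps.

\end{document}
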